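\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\End}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Recovering a prime Fano threefold of genus 8\\ from its lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A \emph{prime Fano threefold of genus 8} is a nonsingular complex projective threefold $X$ whose anticanonical class is ample, generates ${\rm Pic}(X)$ and has degree $14$. By Gushel and Mukai \cite{Gu,Mu89}, these threefolds are the transversal sections of the grassmannian $G(2,6)\subset\PP^{14}$ by linear spaces of codimension five. The Hilbert scheme $\Gamma$ of lines on $X$ is a curve, which for general $X$ is nonsingular of genus $26$. A line on $X$ is a pencil of lines of $\PP^5$, and sending each pencil to its centre embeds $\Gamma$ in $\PP^5$. The sheaf $L=\OO_\Gamma(1)$ is a theta-characteristic.

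Following Mukai's work on genus $12$ \cite{Mu04}, Flamini and Sernesi proved that the pair $(\Gamma,L)$ determines $X$ when $X$ is general (\cite{FS}, Theorem 4.3). Their proof, the only one we know of, goes through the \emph{Palatini quartic} $W\subset\PP^5$, swept out by the lines that $X$ parametrizes. They recover $W$ from $\Gamma$ by deformation theory and a calculation on a degenerate quartic, or alternatively by computer. They then recover $X$ from $W$ by identifying the $24$ lines of $W$ through a general point, which draws on the conics of $X$ and on the geometry of the dual cubic threefold.

Here we give a short proof which needs neither step. It also applies to every $X$, provided that $\Gamma$ is taken with its scheme structure (Theorem \ref{T:main}):

\begin{theorem}
Every prime Fano threefold of genus 8 is determined, up to isomorphism, by the pair $(\Gamma,L)$.
\end{theorem}

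The idea is the following. The five linear equations of $X$ form a vector $\phi$ in a representation of $G=\GL_5\times\GL_6$, and we have to find the orbit $G\phi$. We show that $\Gamma$ determines the \emph{tangent space} to the orbit at $\phi$. Indeed, $W$ has equation $\det\phi=0$, and the tangent space consists of the directions in which the derivative of $\det$ lies in the ideal generated by the cubics through $\Gamma$. A dimension count then shows that two vectors with the same tangent space lie in the same orbit.

Apart from the classical facts that $X$ is a linear section and that $\Gamma$ is a curve, the proof quotes only the exactness of the Gulliksen--Neg{\aa}rd complex. The use of this complex to study $\Gamma$ is taken from \cite{FS}. For general $X$, the content of our Proposition \ref{P:ideal} is essentially there, as is the fact that the cubics through $\Gamma$ are the polars of $W$ (Proposition 1.2, Corollary 1.3 and Lemma 2.1 of \cite{FS}); we prove both in full. The link between the complex and tangent spaces to orbits of matrices is explained by Goryunov and Mond \cite{GM}. The final dimension count is a case of a lemma of Mather \cite{Ma}, and follows the pattern of Donagi's proof that forms with the same jacobian ideal are projectively equivalent (\cite{Do}, Proposition 1.1). What is new is to apply it to $\phi$ instead of $W$, which Propositions \ref{P:tangent} and \ref{P:compare} make possible.

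There are three sections and an Appendix. In \S 1 we compute the cohomology of the ideal of $\Gamma$, in \S 2 we recover the tangent space, and in \S 3 we deduce the theorem. The Appendix, which is not used in the proof, shows that the tangent space also yields the embedded form of the result (\cite{FS}, Theorem 4.1).

\section{The ideal of $\Gamma$}

Fix complex vector spaces $U$ and $V$ of dimensions $5$ and $6$. Let $\Omega$ and $T$ be the cotangent and tangent bundles of the space $\PP(V)$ of one-dimensional subspaces of $V$. Put
\[
M=\Hom(U,\wedge^2V^\vee)=H^0(U^\vee\otimes\Omega(2)).
\]
We call $\phi\in M$ \emph{admissible} if it is injective and
\[
X=X_\phi:=G(2,V)\cap\PP(\phi(U)^\perp)
\]
is a transversal intersection. The threefolds $X_\phi$ are exactly the prime Fano threefolds of genus 8 \cite{Gu,Mu89}. The Hilbert scheme of lines on each of them has pure dimension one (\cite{IP}, \S 4.2; \cite{KPS}, \S 2).

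Let $\phi$ be admissible. We view it as a map of bundles of rank five
\[
\phi:U\otimes\OO\longrightarrow\Omega(2),
\]
which at a point $[v]$ sends $u$ to $\phi(u)(v,-)\in(V/\langle v\rangle)^\vee$. Its determinant $F\in S^4V^\vee$ is the equation of the Palatini quartic. Let $\I$ be the ideal sheaf generated by its $4\times4$ minors, and let $\Gamma=\Gamma_\phi\subset\PP(V)$ be the subscheme defined by $\I$. Put
\[
L=\OO_\Gamma(1),\qquad I_3=H^0(\I(3)).
\]

We recall why $\Gamma$ is the Hilbert scheme of lines on $X$ (cf.\ \cite{Ku}, Proposition 2.11). Lines on $G(2,V)$ correspond to flags $\langle v\rangle\subset V_3\subset V$ with $\dim V_3=3$, and those on $X$ are cut out by the equations $\phi(u)(v,V_3)=0$, $u\in U$. So the Hilbert scheme is the scheme over $\PP(V)$ of locally free quotients of rank two of $\coker\phi$. Every surface in $X$ has degree divisible by $14$, so $X$ contains no plane, and hence $\phi$ has rank at least $3$ everywhere. Thus $\coker\phi$ is locally presented by a $2\times2$ matrix, whose entries generate $\I$, and the scheme of such quotients is $\Gamma$. In particular $\Gamma$ has codimension four.

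The theorem of Gulliksen and Neg{\aa}rd (\cite{GN}; in this form, \cite{GM}, \S 3.1) is the following. Let $A$ be an $n\times n$ matrix of regular functions on a nonsingular complex variety, with adjugate $A^*$, and suppose that the ideal $\mathcal J$ of its minors of order $n-1$ defines a subscheme of codimension four. Then the sequence
\[
0\to\OO\to\gl_n(\OO)\to\ssl_n(\OO)\oplus\ssl_n(\OO)\to\gl_n(\OO)\to\mathcal J\to0
\]
is exact. Here, with the subscript $0$ denoting the traceless part, the maps are
\[
1\mapsto A^*,\quad C\mapsto((CA)_0,(AC)_0),\quad (a,b)\mapsto Aa-bA,\quad B\mapsto\tr(A^*B).
\]
These formulas do not depend on bases, so for $\phi$ they give an exact sequence
\begin{equation}\label{E:GN}
\begin{split}
0\to\OO(-4)\to U\otimes T(-2)\to{}&(\ssl(U)\otimes\OO)\oplus\End_0(\Omega)\\
&\xrightarrow{\ \beta\ }U^\vee\otimes\Omega(2)\xrightarrow{\ \alpha\ }\I(4)\to0.
\end{split}
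\end{equation}
We also write $\alpha$ for the twists of the last map, and for the map $M\to S^4V^\vee$ that it induces on global sections. By Jacobi's formula, the latter is the differential at $\phi$ of $\det:M\to S^4V^\vee$.

\begin{prop}\label{P:ideal}
Let $\phi$ be admissible. Then:
\begin{description}
\item[(i)] the restriction $V^\vee\to H^0(\Gamma,L)$ is an isomorphism;
\item[(ii)] $\alpha$ induces an isomorphism $U^\vee\otimes H^1(\Omega)\to H^1(\I(2))$;
\item[(iii)] $\dim I_3=6$;
\item[(iv)] the kernel of $\alpha:M\to S^4V^\vee$ is $\phi\circ\ssl(U)$.
\end{description}
\end{prop}

\proof
We use the following standard consequences of the Euler sequence. For $1\le i\le3$ and all $m$, the groups $H^i(T(m))$ and $H^i(\Omega(m))$ vanish, except that $H^1(\Omega)=\CC$. Moreover $H^0(\Omega(m))=0$ for $m\le1$.

Put $K=\ker\alpha$ and $R=\ker\beta$ in (\ref{E:GN}). Since $R$ is the cokernel of the injection $\OO(-4)\to U\otimes T(-2)$, we have $H^i(R(m))=0$ for $1\le i\le3$ and all $m$. Therefore
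\[
H^0(K)=\beta\bigl(\ssl(U)\oplus H^0(\End_0(\Omega))\bigr),
\]
and $H^i(K(m))\cong H^i(\End_0(\Omega)(m))$ for $i=1,2$. The Euler sequence of $T$, tensored with $\Omega(m)$, reads
\[
0\to\Omega(m)\to V\otimes\Omega(m+1)\to\OO(m)\oplus\End_0(\Omega)(m)\to0.
\]
For $m=0$ it gives $H^0(\End_0(\Omega))=0$, which proves (iv). It also gives
\[
H^2(K(m))=0\ \text{ for all }m,\qquad
h^1(K(m))=\begin{cases}6&\text{if }m=-1,\\0&\text{otherwise.}\end{cases}
\]
Now take cohomology in
\[
0\to K(k-4)\to U^\vee\otimes\Omega(k-2)\to\I(k)\to0.
\]
For $k=1$ we get $H^0(\I(1))=H^1(\I(1))=0$, which is (i). For $k=2$ we get (ii). For $k=3$ we get $I_3\cong H^1(K(-1))$, which gives (iii).
\qed

\section{Reconstruction of the tangent space from $\Gamma$}

The group $G=\GL(U)\times\GL(V)$ acts on $M$; let $\g$ be its Lie algebra. The tangent space at $\phi$ to the orbit $G\phi$ is
\[
\g\phi=\{\phi\circ a+D\phi\ :\ a\in\gl(U),\ D\in\gl(V^\vee)\}\subset M.
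\]
Here $D$ acts as a derivation on the exterior algebra of $V^\vee$, and likewise on the symmetric algebra. The space $\gl(V^\vee)$ is spanned by the operators $x\partial_v$, with $x\in V^\vee$ and $v\in V$. For a space $J$ of cubics, $V^\vee J$ denotes the span of their products with linear forms.

\begin{prop}\label{P:tangent}
If $\phi$ is admissible, then $\g\phi=\alpha^{-1}(V^\vee I_3)$.
\end{prop}

\proof
The map $\det:M\to S^4V^\vee$ is $G$-equivariant up to a character. Differentiating at $\phi$ gives
\begin{equation}\label{E:equiv}
\alpha(\phi\circ a)=\tr(a)F,\qquad \alpha(D\phi)\equiv DF\pmod{\CC F}.
\end{equation}
Let $J=\{\partial_vF:v\in V\}$. By Euler's formula $F\in V^\vee J$, so (\ref{E:equiv}) shows that $\alpha(\g\phi)=V^\vee J$. By Proposition \ref{P:ideal}(iv) the kernel of $\alpha$ lies in $\g\phi$. Hence $\g\phi=\alpha^{-1}(V^\vee J)$, and it remains to prove that $J=I_3$.

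A determinant and its first derivatives lie in the ideal of the submaximal minors, so $J\subset I_3$. As $\dim I_3=6$, we only have to exclude that $\partial_vF=0$ for some $v\ne0$. Suppose that this happens, and let $D=x\partial_v$ with $x\in V^\vee$ arbitrary. By (\ref{E:equiv}) and Proposition \ref{P:ideal}(iv),
\[
D\phi\in\alpha^{-1}(\CC F)=\phi\circ\gl(U).
\]
This says that $\phi(U)$ is stable under $D$, which acts on $2$-forms by $\omega\mapsto x\wedge\omega(v,-)$. Since $\phi$ does not vanish at $[v]$, there is $\omega\in\phi(U)$ with $y:=\omega(v,-)\ne0$. Then $\phi(U)$ contains the five-dimensional space $V^\vee\wedge y$, and so equals it. But then the threefold $X$ contains the sixfold $G(2,\ker y)$, which is absurd.
\qed

The space $V^\vee I_3$ depends only on $\Gamma\subset\PP(V)$. The next proof shows that the same is true of $\alpha$ modulo $V^\vee I_3$, once $U^\vee$ is identified with $H^1(\I(2))$.

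\begin{prop}\label{P:compare}
Let $\phi$ and $\phi'$ be admissible, with $\Gamma_\phi=\Gamma_{\phi'}$ as subschemes of $\PP(V)$. Then $\g\phi=\g(g\phi')$ for some $g\in\GL(U)$.
\end{prop}

\proof
Let $\alpha,\alpha':U^\vee\otimes\Omega\to\I(2)$ be the maps attached to $\phi$ and $\phi'$. Both induce isomorphisms on $H^1$, by Proposition \ref{P:ideal}(ii). As $H^1(\Omega)=\CC$, there is $g\in\GL(U)$, acting on the factor $U^\vee$, such that
\[
\delta=\alpha'-\alpha\circ g
\]
induces zero on $H^1$. Consider the Euler sequence
\[
0\to U^\vee\otimes\Omega\to U^\vee\otimes V^\vee\otimes\OO(-1)\to U^\vee\otimes\OO\to0.
\]
The obstruction to extending $\delta$ to the middle term lies in
\[
\Ext^1(U^\vee\otimes\OO,\I(2))=\Hom(U^\vee,H^1(\I(2))).
\]
It is the composite of the coboundary $U^\vee\to H^1(U^\vee\otimes\Omega)$ with $H^1(\delta)$, so it vanishes. After twisting by $\OO(2)$, the map $\delta$ therefore factors as
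\[
U^\vee\otimes\Omega(2)\to\OO(1)^{\oplus30}\to\I(4).
\]
The second arrow is given by $30$ elements of $I_3$, so $\delta(M)\subset V^\vee I_3$. Thus, for $\psi\in M$, we have $\alpha'(\psi)\in V^\vee I_3$ if and only if $\alpha(g\psi)\in V^\vee I_3$. By Proposition \ref{P:tangent} this means that $\g\phi=g(\g\phi')=\g(g\phi')$.
\qed

\section{The main theorem}

We need the following case of Mather's lemma (\cite{Ma}, Lemma 3.1), which has a direct proof.

\begin{lemma}\label{L:mather}
If $\phi,\phi'\in M$ satisfy $\g\phi=\g\phi'$, then $G\phi=G\phi'$.
\end{lemma}

\proof
Put $\Theta=\g\phi=\g\phi'$ and $\Lambda=\{\psi\in M:\g\psi\subset\Theta\}$. Then $\Lambda$ is a linear space containing $\phi$ and $\phi'$. Since $G$ contains the homotheties of $M$, we have $\psi\in\g\psi$ for all $\psi$, and so $\Lambda\subset\Theta$. The differential of the action map $G\times\Lambda\to M$ at a point $(g,\psi)$ has image
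\[
g(\g\psi+\Lambda)\subset g\Theta.
\]
By generic smoothness, the irreducible variety $Z=\overline{G\Lambda}$ has dimension at most $\dim\Theta$. It contains the orbits $G\phi$ and $G\phi'$, which are locally closed of dimension $\dim\Theta$. Both are therefore open and dense in $Z$, so they coincide.
\qed

\begin{theorem}\label{T:main}
Let $X$ and $X'$ be prime Fano threefolds of genus 8, and let $(\Gamma,L)$ and $(\Gamma',L')$ be their Hilbert schemes of lines, with the theta-characteristics which embed them in $\PP^5$. If the two pairs are isomorphic, then $X\cong X'$.
\end{theorem}

\proof
Write $X=X_\phi$ and $X'=X_{\phi'}$. By Proposition \ref{P:ideal}(i), the two curves are embedded in $\PP(V)$ by the complete linear systems of $L$ and $L'$. An isomorphism of the pairs is therefore induced by an element of $\GL(V)$. Applying it to $\phi'$, we may assume that $\Gamma_\phi=\Gamma_{\phi'}$. By Proposition \ref{P:compare} and Lemma \ref{L:mather}, the vectors $\phi$ and $\phi'$ lie in the same $G$-orbit. So an element of $\GL(V)$ carries $\phi(U)$ to $\phi'(U)$, and hence $X$ to $X'$.
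\qed

\section*{Appendix}

In \cite{FS} the result is also stated for subvarieties of a fixed $G(2,V)$: the map $\phi(U)\mapsto\Gamma_\phi$, from the $50$-dimensional grassmannian $G(5,\wedge^2V^\vee)$ to the Hilbert scheme of $\PP(V)$, is generically injective. This too follows from Proposition \ref{P:compare}. Indeed, if $\Gamma_\phi=\Gamma_{\phi'}$, then $\g\phi=\g(g\phi')$ contains $U^\vee\otimes\phi'(U)$, and for general $\phi$ the next statement gives $\phi'(U)=\phi(U)$.

\medskip
\noindent\emph{Claim.} If $\phi$ is general and $\omega\in\wedge^2V^\vee$ satisfies $U^\vee\otimes\omega\subset\g\phi$, then $\omega\in\phi(U)$.

\medskip
\noindent\emph{Proof of the Claim.}
Write $\phi=\sum_jt_j\omega_j$, where $t_1,\dots,t_5$ is a basis of $U^\vee$. By hypothesis
\begin{equation}\label{E:claim}
t_i\omega=D_i\phi+\sum_j l_{ij}\,\omega_j,\qquad i=1,\dots,5,
\end{equation}
with $l_{ij}\in U^\vee$ and $D_i\in\gl(V^\vee)$. Absorbing scalars in the sum, we may take the $D_i$ traceless. Identify $\wedge^6V^\vee$ with $\CC$, and consider the forms in $t_1,\dots,t_5$
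\[
f=\phi\wedge\phi\wedge\phi,\qquad q_j=\phi\wedge\phi\wedge\omega_j=\frac13\frac{\partial f}{\partial t_j},\qquad q=\phi\wedge\phi\wedge\omega.
\]
The pfaffian cubic in $\PP(\wedge^2V^\vee)=\PP^{14}$ has singular locus of dimension $8$, so by Bertini's theorem the cubic threefold $f=0$ is nonsingular. Hence $q_1,\dots,q_5$ is a regular sequence of quadrics. In particular it has no linear syzygies, and the socle of $\CC[t_1,\dots,t_5]/(q_1,\dots,q_5)$ lies in degree $5$.

As $D_i$ is traceless, it kills $\wedge^6V^\vee$, so $\phi\wedge\phi\wedge D_i\phi=0$. Multiplying (\ref{E:claim}) by $\phi\wedge\phi$ thus gives $t_iq=\sum_jl_{ij}q_j$ for all $i$. The class of $q$ is then in the socle and has degree $2$, so $q=\sum_jc_jq_j$ with $c_j\in\CC$. Since there are no linear syzygies, $l_{ij}=c_jt_i$, and (\ref{E:claim}) for $i=5$ becomes
\[
D_5\phi=t_5\Bigl(\omega-\sum_jc_j\omega_j\Bigr).
\]
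So $D_5$ kills $\omega_1,\dots,\omega_4$, and it suffices to show that this forces $D_5=0$.

That is an open condition on the four forms, so one example is enough. In a basis $y_1,y_2,y_3,z_1,z_2,z_3$ of $V^\vee$ take
\begin{align*}
\omega_1&=\sum_k y_k\wedge z_k,&\omega_2&=\sum_k k\,y_k\wedge z_k,\\
\omega_3&=\sum_{k<l}y_k\wedge y_l,&\omega_4&=\sum_{k<l}z_k\wedge z_l.
\end{align*}
If $D$ kills these forms, it preserves the images of the three maps $\omega_2-k\omega_1:V\to V^\vee$, and hence their pairwise intersections, the planes $\langle y_k,z_k\rangle$. It then kills each summand $y_k\wedge y_l$ of $\omega_3$ separately. This gives $Dy_k=a_ky_k$ with $a_k+a_l=0$ for all $k\ne l$, so $Dy_k=0$. In the same way $Dz_k=0$.
\qed

\end{document}
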